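\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{Locating the Zero Toeplitz Determinants of the $p$-Cantor Sequence with a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Soffer Aranov and Robertson proved that, for every odd prime $p$, the pattern of zeroes among the Toeplitz determinants of the $p$-Cantor sequence over $\F_p$ is generated by an explicit $[p,p]$-morphism on twelve letters. They deduced that an associated fractal has Hausdorff dimension $\log((p^2+1)/2)/\log p$.

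\smallskip
\noindent Short proofs of both theorems are given here. The vanishing of a determinant is restated as an approximation property of two polynomials in $z=\sqrt{1+x^2}$. A dimension count and the Frobenius map produce the zeroes, and a $2\times2$ Wronskian shows that there are no others. No Toeplitz determinant is evaluated, and no theory of number walls is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent The following conventions apply everywhere below:
\begin{itemize}
\item $p$ is an odd prime and $\N=\{0,1,2,\dots\}$,
\item $q$ is a power of $p$, possibly $q=1$,
\item $\ord f$ is the order of vanishing of $f\in\F_p[[x]]$ at $x=0$,
\item $\ord 0=\infty$ and $\deg 0=-\infty$.
\end{itemize}

\subsection{Motivation}\hfill\\
Multiply a quadratic irrational Laurent series over a finite field by increasing powers of an irreducible polynomial. Kemarsky, Paulin and Shapira \cite{KPS} conjectured that the periods of the resulting continued fractions come to be dominated by partial quotients of large degree, a behaviour called \textit{full escape of mass}. Nesharim, Shapira and Soffer Aranov \cite{NSS} found a counterexample over $\F_2$. In odd characteristic, Soffer Aranov and Robertson \cite{SR2} found one in the \textit{$p$-Cantor sequence}. Their argument depends on knowing exactly which Toeplitz determinants of this sequence vanish, and they settled that question in a separate paper \cite{SR}.

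\subsection{Overview of Main Results}\hfill\\
This paper reproves the two main results of \cite{SR} in full. Their statements, recalled in the next two subsections, are due to Soffer Aranov and Robertson. The contribution made here is a simpler proof.

\subsection{Main Result 1: The Profile of the Number Wall}\hfill\\
Let $(c_i)_{i\ge0}$ be the $p$-Cantor sequence over $\F_p$ (Definition \ref{def:cantor}), and put $c_i=0$ for $i<0$.

\begin{definition}
The \textbf{number wall} of this sequence has entries
\[
W[m,n]=\det\,(c_{n+i-j})_{0\le i,j\le m}\in\F_p\qquad(m,n\in\N).
\]
Its \textbf{profile} $\chi(W)$ is obtained by writing the symbol $X$ in place of each nonzero entry.
\end{definition}

\noindent\textbf{Main Result 1:} For every odd prime $p$, the profile $\chi(W)$ is a two-dimensional automatic sequence, generated by an explicit morphism on twelve letters.

\medskip
\noindent The formal statement is Theorem \ref{thm:morphism}. It is derived from the following list of all the zeroes.

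\begin{theorem}\label{thm:zeroes}
For $M,N\in\N$ with $M+N$ odd, let $\varepsilon\in\{0,1\}$ be the residue of $M$ modulo $2$ and set
\[
\mathcal{Z}_q(M,N)=\{(qM+i,\ qN+j):\ \varepsilon\le i,j\le q-1-\varepsilon\}\subseteq\N^2.
\]
Let $\mathcal{Z}$ be the union of these squares over all such $M,N$ and all $q=1,p,p^2,\dots$. Then $W[m,n]=0$ if and only if $(m,n)\in\mathcal{Z}$.
\end{theorem}

\subsubsection{\textbf{Earlier Work}}\hfill\\
Allouche, Peyri\`ere, Wen and Wen \cite{APWW} showed that the Hankel determinants of the Thue--Morse sequence are automatic modulo $2$. Wen and Wu \cite{WW} did the same modulo $3$ for the classical Cantor sequence, which is the case $p=3$, using eighteen recurrences. Their theorem also describes the nonzero values.

The closest work is \cite{SR} itself. There, Sections 7--10 build the wall block by block. The Square Window Theorem and the Frame Constraints are used to rescale, reflect and rotate parts of it. Eight coupled recurrences are then solved in closed form, to check that the scalars attached to the blocks are nonzero.

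\subsubsection{\textbf{The Method}}\hfill\\
Here, each entry of the wall is considered separately. It vanishes when an even and an odd polynomial in $z=\sqrt{1+x^2}$ agree to high order at $z=1$ (Lemma \ref{lem:pade}). Apart from a common factor, such a pair is the $q$th power of a pair $(U,V)$ with nonzero Wronskian. The Wronskian limits how well $U$ and $V$ can agree (Lemma \ref{lem:wronskian}), and this places the entry in $\mathcal{Z}_q(\deg U,\deg V)$.

The tools are classical. The link between Toeplitz determinants and rational approximation comes from the theory of the Pad\'e table \cite{Gragg}. Lemma \ref{lem:wronskian} is an instance of the Mason--Stothers theorem, and its proof is the usual Wronskian argument, as in \cite{Snyder}. In positive characteristic, the ideas of producing good approximations with the Frobenius map and of limiting them by differentiation appear in the work of Mahler \cite{Mahler}, Osgood \cite{Osgood} and Voloch \cite{Voloch}. Everything needed for Main Result 1 is proved below.

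\subsection{Main Result 2: The Dimension of the Fractal}\hfill\\
For $r\in\N$, let $W_r$ be defined like $W$, but with $c_i$ replaced by $0$ for all $i\ge p^r$. The fractal of \cite{SR} is
\[
\mathcal{F}=\bigcap_{r\ge0}\ \bigcup_{\substack{0\le m,n<p^r\\ W_r[m,n]\neq0}}
\left[\frac{m}{p^r},\frac{m+1}{p^r}\right)\times\left[\frac{n}{p^r},\frac{n+1}{p^r}\right).
\]

\begin{theorem}[\textbf{Main Result 2}]\label{thm:fractal}
For every odd prime $p$, the Hausdorff dimension of $\mathcal{F}$ is
\[
\dim_H\mathcal{F}=\frac{\log\left((p^2+1)/2\right)}{\log p}.
\]
\end{theorem}

\subsection*{Structure of the Paper}\hfill\\
Section \ref{sec:cantor} introduces the sequence and the variable $z$. Section \ref{sec:morphism} defines the morphism and states Main Result 1 formally, and Section \ref{sec:fractal} deduces Main Result 2 from it. Section \ref{sec:lemmata}, which relies only on Section \ref{sec:cantor}, proves Theorem \ref{thm:zeroes}. Section \ref{sec:proof} checks that the morphism has the same zero set.

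\section{The $p$-Cantor Sequence and its Reciprocal}\label{sec:cantor}
\noindent This section sets up the polynomial ring in which the proof takes place.

\begin{definition}\label{def:cantor}
The \textbf{$p$-Cantor sequence} is given by $c_0=1$ and
\begin{equation}\label{eqn:cantor}
c_{pk+i}=c_k\binom{(p-1)/2}{i/2}\in\F_p\qquad(k\in\N,\ 0\le i<p),
\end{equation}
where the binomial coefficient is read as $0$ when $i$ is odd.
\end{definition}

\noindent The series $\Theta=\sum_{i\ge0}c_ix^i$ is identified as in \cite[\S3.4]{SR}. By \eqref{eqn:cantor},
\[
\Theta=(1+x^2)^{(p-1)/2}\,\Theta(x^p)=(1+x^2)^{(p-1)/2}\,\Theta^p.
\]
Hence $(1+x^2)\Theta^2$ is a root of $T^{p-1}-1$. It therefore lies in $\F_p$ and equals its constant term, $1$. Thus
\[
z:=1/\Theta\in\F_p[[x]]
\]
is the unique square root of $1+x^2$ with constant term $1$. By uniqueness, $z$ is invariant under $x\mapsto-x$. (Its coefficients form the $p$-Singer sequence of \cite{SR}.)

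Since $z^2-1=x^2$ is transcendental over $\F_p$, the subring $\F_p[z]$ of $\F_p[[x]]$ is a polynomial ring. For its elements, \textit{degree, parity and derivative refer to $z$, whereas $\ord$ always refers to $x$}. The two variables are related as follows.

\begin{lemma}\label{lem:z}\hfill
\begin{enumerate}
\item The even polynomials in $z$ are exactly the even polynomials in $x$, and each has the same degree in both variables.
\item If $0\neq H\in\F_p[z]$, then $\ord H$ is twice the multiplicity of $1$ as a root of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $z^2=1+x^2$. For part (2), the series $z-1=x^2/(z+1)$ has order $2$, while a polynomial $H$ with $H(1)\ne0$ gives a series with nonzero constant term $H(1)$.
\end{proof}

\section{The Profile as a Two-Dimensional Automatic Sequence}\label{sec:morphism}
\noindent This section presents the morphism of \cite[\S5.2]{SR} in a notation that needs only three rules.

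\subsection{The Twelve Letters}\hfill\\
Two of the letters are $A$ and $B$. The other ten are regarded as \textbf{sets of sides} of a square:
\begin{itemize}
\item $0=\emptyset$ and $F=\{\text{north},\text{east},\text{south},\text{west}\}$,
\item the single sides $E_N,E_E,E_S,E_W$, so that $E_N=\{\text{north}\}$,
\item the adjacent pairs $C_{NE},C_{SE},C_{SW},C_{NW}$, so that $C_{NE}=\{\text{north},\text{east}\}$.
\end{itemize}
For $0\le i,j<q$, let $\partial_q(i,j)$ be the set of sides of a $q\times q$ array on which the position $(i,j)$ lies. It contains north when $i=0$, south when $i=q-1$, west when $j=0$ and east when $j=q-1$. Also, define a letter $\lambda(i,j)$ by the table
\[
\begin{array}{c|cc}
\lambda(i,j)& j\text{ even}& j\text{ odd}\\\hline
i\text{ even}&A&0\\
i\text{ odd}&F&B
\end{array}
\]

\subsection{The Morphism and the Coding}\hfill\\
The \textbf{$[p,p]$-morphism} $\Phi_p$ replaces each letter by a $p\times p$ array. For $0\le i,j<p$ and each of the ten sets of sides $S$,
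\begin{equation}\label{eqn:Phi}
\Phi_p(A)_{i,j}=\lambda(i,j),\qquad
\Phi_p(B)_{i,j}=\lambda(i+1,j+1),\qquad
\Phi_p(S)_{i,j}=S\cap\partial_p(i,j).
\end{equation}
Written out, these are the twelve arrays of \cite{SR}.\footnote{Three evident misprints in \cite[\S5.2]{SR} are corrected. The formula for $\Phi_p(C_{SW})$ has $E_E$ where the accompanying array has $E_W$, and the arrays for $\Phi_p(E_E)$ and $\Phi_p(E_W)$ each have one mistyped entry.} For instance,
\[
\Phi_3(A)=\begin{pmatrix}A&0&A\\F&B&F\\A&0&A\end{pmatrix},\quad
\Phi_3(B)=\begin{pmatrix}B&F&B\\0&A&0\\B&F&B\end{pmatrix},\quad
\Phi_3(F)=\begin{pmatrix}C_{NW}&E_N&C_{NE}\\E_W&0&E_E\\C_{SW}&E_S&C_{SE}\end{pmatrix}.
\]
The fixed point $w=\Phi_p^\infty(A)$ is the array determined by
\begin{equation}\label{eqn:fixed}
w[0,0]=A,\qquad w[pM+i,pN+j]=\Phi_p(w[M,N])_{i,j}\qquad(M,N\in\N,\ 0\le i,j<p).
\end{equation}
The \textbf{coding} $\Pi$ sends $0$ to $0$ and the other eleven letters to $X$.

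\begin{theorem}[\textbf{Main Result 1}]\label{thm:morphism}
For every odd prime $p$, one has $\chi(W)=\Pi(\Phi_p^\infty(A))$. That is, for all $m,n\in\N$, $W[m,n]=0$ if and only if $w[m,n]=0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:fractal}}\label{sec:fractal}
\noindent Theorem \ref{thm:morphism} is assumed in this section only. The fractal is compared with the set
\[
K=\Big\{\sum_{r\ge1}(s_r,t_r)\,p^{-r}:\ s_r,t_r\in\{0,\dots,p-1\},\ s_r\equiv t_r \ (\mathrm{mod}\ 2)\Big\},
\]
which gives the lower bound in \cite[\S6.1]{SR}. This set is the attractor of $(p^2+1)/2$ similarities of ratio $1/p$, which map the open unit square to disjoint subsets of itself. The attractor of $\kappa$ such similarities has Hausdorff dimension $\log\kappa/\log p$ \cite[Theorem 9.3]{Fal}. So $K$ has the dimension claimed for $\mathcal F$, and this dimension exceeds $1$.

Let $L$ be the set of points of $[0,1]^2$ with a coordinate in $\Z[1/p]$. It is a countable union of segments, so $\dim_HL=1$. It therefore suffices to show that $\mathcal{F}\setminus L=K\setminus L$.

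Since $c_1=0$, equation \eqref{eqn:cantor} gives $c_i=0$ for $p^r\le i<2p^r$. Hence $W_r[m,n]=W[m,n]$ for $0\le m,n<p^r$. Now take $(s,t)\in[0,1]^2\setminus L$, with its unique base $p$ digits $(s_r,t_r)_{r\ge1}$. By Theorem \ref{thm:morphism}, this point lies in $\mathcal{F}$ exactly when none of the letters $w_r:=w[\lfloor p^rs\rfloor,\lfloor p^rt\rfloor]$ is $0$. These letters satisfy
\[
w_0=A,\qquad w_r=\Phi_p(w_{r-1})_{s_r,t_r}.
\]
If $(s,t)\in K$, then every $w_r$ is $A$ or $B$, so $(s,t)\in\mathcal F$. Otherwise some $w_r$ is a set of sides, and from then on $w_{r+1}=w_r\cap\partial_p(s_{r+1},t_{r+1})$. Neither digit sequence is eventually $0$ or eventually $p-1$, so every side is eventually removed and $(s,t)\notin\mathcal F$. \qed

\section{Lemmata on Even and Odd Polynomials}\label{sec:lemmata}
\noindent Two lemmata are established in this section, and Theorem \ref{thm:zeroes} is deduced from them.

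\subsection{Zero Entries as Approximations}

\begin{lemma}\label{lem:pade}
Let $m,n\in\N$. Then $W[m,n]=0$ if and only if there exist $e\in\N$ and $Q,R\in\F_p[z]$, not both zero, with $Q$ even, $R$ odd and
\begin{equation}\label{eqn:approx}
e+\deg Q\le m,\qquad e+\deg R\le n,\qquad e+\ord(Q-R)>m+n.
\end{equation}
In that case, they can be chosen so that $Q(1)=R(1)\neq0$.
\end{lemma}
\begin{proof}
The matrix $(c_{n+i-j})_{0\le i,j\le m}$ sends the coefficients of a polynomial $f\in\F_p[x]$ of degree at most $m$ to the coefficients of $x^n,\dots,x^{n+m}$ in $f\Theta$. These all vanish exactly when $\ord(f\Theta-g)>m+n$ for some $g\in\F_p[x]$ of degree less than $n$. Multiplying by the unit $z$ shows that $W[m,n]=0$ if and only if
\begin{equation}\label{eqn:pade}
\deg_x f\le m,\qquad \deg_x g<n,\qquad \ord(f-zg)>m+n
\end{equation}
has a solution with $f\neq0$. As $f=0$ forces $g=0$ in \eqref{eqn:pade}, it is equivalent to require $(f,g)\ne(0,0)$.

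Given $e,Q,R$, the pair $f=x^eQ$, $g=x^eR/z$ is such a solution, by Lemma \ref{lem:z}(1).

Conversely, take a solution with $f\neq0$. Since $z$ is invariant under $x\mapsto-x$, the even parts of $f$ and $g$ solve \eqref{eqn:pade}, and so do the odd parts. One may therefore assume that $f\ne0$ and $g$ are both even or both odd. Put $e=\ord f$. Since $e\le m<\ord(f-zg)$, the polynomials $f$ and $g$ have the same lowest term. So $f/x^e$ and $g/x^e$ are even polynomials in $x$ with the same nonzero constant term. By Lemma \ref{lem:z}(1), $Q=f/x^e$ and $R=zg/x^e$ have all the required properties.
\end{proof}

\subsection{The Wronskian Bound}

\begin{lemma}\label{lem:wronskian}
Let $U,V\in\F_p[z]$ be nonzero and coprime, one even and the other odd. If $U'$ and $V'$ are not both zero, then
\[
\ord(U-V)\le\deg U+\deg V+1.
\]
\end{lemma}
\begin{proof}
Consider
\[
D=U'V-UV'=(U-V)'V-(U-V)V'.
\]
If $D=0$, then coprimality gives $U\mid U'$ and $V\mid V'$, which forces $U'=V'=0$. So $D\ne0$. The first expression shows that $D$ is even, so it is a polynomial in $x$ of the same degree, and $\ord D\le\deg D$. Differentiation lowers the multiplicity of a root by at most one, so the second expression and Lemma \ref{lem:z}(2) give
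\[
\ord(U-V)-2\le\ord D\le\deg D\le\deg U+\deg V-1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeroes}}

\subsubsection{\textbf{Every Point of $\mathcal{Z}$ is a Zero}}\hfill\\
Let $(m,n)=(qM+i,qN+j)\in\mathcal{Z}_q(M,N)$. Consider pairs of polynomials
\[
U\in\operatorname{span}(z^M,z^{M-2},\dots,z^{\varepsilon}),\qquad V\in\operatorname{span}(z^N,z^{N-2},\dots,z^{1-\varepsilon}).
\]
They form a space of dimension $(M+N+3)/2$. Divisibility of $U-V$ by $(z-1)^{(M+N+1)/2}$ imposes only $(M+N+1)/2$ linear conditions. By Lemma \ref{lem:z}(2), some pair $(U,V)\neq(0,0)$ therefore has $\ord(U-V)\ge M+N+1$. Set
\[
Q=z^\varepsilon U^q,\qquad R=z^\varepsilon V^q,\qquad e=\min(i,j)-\varepsilon\ge0.
\]
Then $Q$ is even, $R$ is odd, and the two degree conditions in \eqref{eqn:approx} hold. Moreover, $Q-R=z^\varepsilon(U-V)^q$ and $q-\varepsilon>\max(i,j)$, so
\[
e+\ord(Q-R)\ge\min(i,j)+(q-\varepsilon)+q(M+N)>i+j+q(M+N)=m+n.
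\]
By Lemma \ref{lem:pade}, $W[m,n]=0$.

\subsubsection{\textbf{Every Zero is a Point of $\mathcal{Z}$}}\hfill\\
Suppose $W[m,n]=0$, and take $e,Q,R$ from Lemma \ref{lem:pade} with $Q(1)=R(1)\neq0$. Let $G=\gcd(Q,R)$. Then $G(1)\ne0$, so $\ord G=0$. The substitution $z\mapsto-z$ preserves $Q$ and $R$ up to sign, so $G(-z)=\pm G(z)$. Thus one of the nonzero polynomials $Q/G$ and $R/G$ is even and the other is odd. In particular they are not both constant, so there is a largest power $q$ of $p$ for which both lie in $\F_p[z^q]$. Since $H(z^q)=H^q$ for all $H\in\F_p[z]$, one can write
\[
Q=GU^q,\qquad R=GV^q.
\]
Here $U$ and $V$ are coprime, one is even and the other is odd. By the maximality of $q$, the derivatives $U'$ and $V'$ are not both zero.

Put $M=\deg U$, $N=\deg V$, $i=m-qM$ and $j=n-qN$. As $\deg Q$ is even and $\deg R$ is odd, $M+N$ is odd and $\deg G\equiv M\pmod 2$. Hence $\deg G\ge\varepsilon$, where $\varepsilon$ is the residue of $M$ modulo $2$. The two degree conditions in \eqref{eqn:approx} now give
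\begin{equation}\label{eqn:lower}
i\ge e+\varepsilon,\qquad j\ge e+\varepsilon.
\end{equation}
By Lemma \ref{lem:wronskian}, $\ord(Q-R)=q\ord(U-V)\le q(M+N+1)$. So the third condition in \eqref{eqn:approx} gives
\begin{equation}\label{eqn:upper}
i+j\le e+q-1.
\end{equation}
Together, \eqref{eqn:lower} and \eqref{eqn:upper} imply $\varepsilon\le i,j\le q-1-\varepsilon$. That is, $(m,n)\in\mathcal{Z}_q(M,N)$. \qed

\section{Proof of Theorem \ref{thm:morphism}}\label{sec:proof}
\noindent In view of Theorem \ref{thm:zeroes}, it remains to show that $w[m,n]=0$ if and only if $(m,n)\in\mathcal{Z}$.

\subsection{Where Each Letter Can Occur}\hfill\\
Call $w[\lfloor m/p\rfloor,\lfloor n/p\rfloor]$ the \textbf{parent} of the entry $w[m,n]$.

\begin{lemma}\label{lem:letters}
Let $m,n\in\N$.
\begin{enumerate}
\item If $w[m,n]$ or its parent belongs to $\{A,B\}$, then $w[m,n]=\lambda(m,n)$.
\item If $w[m,n]$ is a set of sides, then it contains north or south only if $m$ is odd, and it contains east or west only if $n$ is even.
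\item If $w[m,n]$ is a set of sides, then $w[qm+i,qn+j]=w[m,n]\cap\partial_q(i,j)$ for $0\le i,j<q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) hold at $(0,0)$ and are proved together by induction on $m+n$. Write $(m,n)=(pM+i,pN+j)$ with $0\le i,j<p$. If the parent $w[M,N]$ is $A$ or $B$, then it equals $\lambda(M,N)$. By \eqref{eqn:Phi}, $w[m,n]=\lambda(M+i,N+j)=\lambda(m,n)$, and both claims follow. Otherwise $w[m,n]=w[M,N]\cap\partial_p(i,j)$, and (1) is vacuous. If this set contains north or south, then $M$ is odd and $i\in\{0,p-1\}$ is even, so $m$ is odd. Likewise, if it contains east or west, then $N$ and $j$ are even, so $n$ is even.

For part (3), let $q=p^k$ and apply \eqref{eqn:fixed} $k$ times. A side survives exactly when it lies in $\partial_p(i_l,j_l)$ for each of the $k$ pairs $(i_l,j_l)$ of base $p$ digits of $(i,j)$. This means that it lies in $\partial_q(i,j)$, because $0$ and $q-1$ are the numbers whose digits are all $0$ and all $p-1$, respectively.
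\end{proof}

\subsection{Completing the Proof}\hfill\\
Let $(m,n)=(qM+i,qN+j)\in\mathcal{Z}_q(M,N)$. Since $M+N$ is odd, Lemma \ref{lem:letters}(1) shows that $w[M,N]$ is a set of sides. By part (3),
\[
w[m,n]=w[M,N]\cap\partial_q(i,j).
\]
If $M$ is even, then $N$ is odd and $w[M,N]$ is empty by part (2). If $M$ is odd, then $1\le i,j\le q-2$ and $\partial_q(i,j)$ is empty. In both cases $w[m,n]=0$.

Conversely, let $w[m,n]=0$. Since $w[0,0]=A$, there is a largest $q$ for which $w[\lfloor m/q\rfloor,\lfloor n/q\rfloor]$ is a set of sides. Write $(m,n)=(qM+i,qN+j)$ with $0\le i,j<q$. The parent of $w[M,N]$ is $A$ or $B$, so $w[M,N]=\lambda(M,N)$ by part (1), and hence $M+N$ is odd. If $M$ is even, then $(m,n)\in\mathcal{Z}_q(M,N)$ at once. If $M$ is odd, then $w[M,N]=F$, and part (3) gives $\partial_q(i,j)=w[m,n]=\emptyset$. Thus $1\le i,j\le q-2$, and again $(m,n)\in\mathcal{Z}_q(M,N)$. \qed

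\begin{thebibliography}{APWW98}

\bibitem[APWW98]{APWW} J.-P. Allouche, J. Peyri\`ere, Z.-X. Wen and Z.-Y. Wen, \textit{Hankel determinants of the Thue--Morse sequence}, Ann. Inst. Fourier \textbf{48} (1998), 1--27.

\bibitem[Fal03]{Fal} K. Falconer, \textit{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem[Gra72]{Gragg} W. B. Gragg, \textit{The Pad\'e table and its relation to certain algorithms of numerical analysis}, SIAM Rev. \textbf{14} (1972), 1--62.

\bibitem[KPS15]{KPS} A. Kemarsky, F. Paulin and U. Shapira, \textit{Escape of mass in homogeneous dynamics in positive characteristic}, arXiv:1511.08318.

\bibitem[Mah49]{Mahler} K. Mahler, \textit{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. \textbf{1} (1949), 397--400.

\bibitem[NSS25]{NSS} E. Nesharim, U. Shapira and N. Soffer Aranov, \textit{Escape of mass of the Thue--Morse sequence}, arXiv:2503.18749.

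\bibitem[Osg75]{Osgood} C. F. Osgood, \textit{Effective bounds on the Diophantine approximation of algebraic functions over fields of arbitrary characteristic and applications to differential equations}, Indag. Math. \textbf{37} (1975), 105--119.

\bibitem[Sny00]{Snyder} N. Snyder, \textit{An alternate proof of Mason's theorem}, Elem. Math. \textbf{55} (2000), 93--94.

\bibitem[SR25a]{SR} N. Soffer Aranov and S. Robertson, \textit{Fractals emerging from the Toeplitz determinants of the $p$-Cantor sequence}, arXiv:2510.19449.

\bibitem[SR25b]{SR2} N. Soffer Aranov and S. Robertson, \textit{Escape of mass of the $p$-Cantor sequence}, arXiv:2510.19417.

\bibitem[Vol88]{Voloch} J. F. Voloch, \textit{Diophantine approximation in positive characteristic}, Period. Math. Hungar. \textbf{19} (1988), 217--225.

\bibitem[WW14]{WW} Z.-X. Wen and W. Wu, \textit{Hankel determinants of the Cantor sequence}, arXiv:1407.3578.

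\end{thebibliography}
\end{document}
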